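\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\sm}{\setminus}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\no}{{\cdot}}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{Suspensions and Intervals in Higher Bruhat Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Reiner} conjectured that every non-facial open interval in a higher
Bruhat order $\B(n,k)$ is contractible. This was known for $k \le 2$ and for
$n-k \le 3$. We prove it for $n-k \le 5$, and we disprove it in all remaining
cases except $k=3$, $9 \le n \le 29$, which we leave open. Moreover, for every
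fixed $k \ge 4$ the suspension of any finite simplicial complex is homotopy
equivalent to an open interval in some~$\B(n,k)$.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy type of an interval in a poset depends on how the maximal chains
of the interval fit together. In the higher Bruhat order $\B(n,k)$ of
\textsc{Manin} \& \textsc{Schechtman}~\cite{ManinSchechtman1989} the maximal
chains are governed by the next order~$\B(n,k+1)$, and prescribing an interval
amounts to prescribing some signs of an element of~$\B(n,k+1)$. In this paper
we present two lemmas on the ways to complete such prescribed signs. The first
(Interpolation Lemma) says that in small corank the completions form a
contractible poset, if there are any. The second (Cell Lemma) constructs
intervals whose completions are the solutions of an explicit system of local
conditions.

\textsc{Rambau}~\cite{Rambau1997} used his Suspension Lemma to show that the
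proper part of $\B(n,k)$ is homotopy equivalent to an $(n-k-2)$-sphere.
\textsc{Reiner}~\cite[Conjecture~6.9]{Reiner1999} deduced that all
\emph{facial} intervals are spherical, and he conjectured that all other open
intervals are contractible. This holds for $k=1$ by
\textsc{Bj\"orner}~\cite{Bjoerner1984}, for $k=2$ by
\textsc{McConville}~\cite{McConville2018}, and for $n-k=3$ by
\textsc{Poliakova}~\cite{Poliakova2026a}.

We apply the Interpolation Lemma to prove the conjecture for $n-k \le 5$
(Theorem~\ref{thm:true}). We apply the Cell Lemma to disprove it for
$k \ge 4$, $n-k \ge 6$ and for $k=3$, $n \ge 30$ (Theorem~\ref{thm:false}).
Thus the conjecture holds for all orders with a given $k$ if and only if
$k \le 2$, and for all orders of a given corank $n-k$ if and only if
$n-k \le 5$. The only cases that we do not decide are the orders $\B(n,3)$
with $9 \le n \le 29$.

A second application of the Cell Lemma shows how badly the conjecture fails:
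for fixed $k \ge 4$, every suspension of a finite complex occurs, up to
homotopy, as an open interval (Theorem~\ref{thm:susp}). So the homology of
intervals can have arbitrary torsion, and the M\"obius function takes every
integer value. We do not know whether the same is true for $k=3$, nor whether
a non-empty open interval is always homotopy equivalent to a suspension.

Our counterexamples rest on cycles of forced precedences. Such a cycle is
behind \textsc{Ziegler}'s example~\cite{Ziegler1993} that $\B(8,3)$ is not
ordered by inclusion, which \textsc{Poliakova}~\cite{Poliakova2026b} extended
to all $k \ge 3$. Disconnected flip graphs of tilings were constructed, for
zonotopes that are not cyclic, by \textsc{Liu}~\cite{Liu2018}.

\section{The Setting}

This section fixes the notation and collects some basic facts. We write
$-,0,+$ for $-1,0,1$, and $P-x$, $P+x$ for $P \sm \{x\}$, $P \cup \{x\}$.

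Let $m$ be a function on the $r$-subsets of $[n]$ with values in
$\{-,0,+\}$. Its \emph{sequence} on an $(r+1)$-set $P$ is the list of the
values $m(P-x)$, where $x$ runs through $P$ in increasing order. We call $m$
\emph{consistent} if all its sequences are monotone, and we put
\begin{displaymath}
  \partial m(P) := \sgn\bigl(m(P-\max P) - m(P-\min P)\bigr).
\end{displaymath}
A family of $r$-sets is identified with the function that is $+$ on the
family and $-$ elsewhere. The $(k+1)$-subsets of $[n]$ are called
\emph{cubes} and the $(k+2)$-subsets \emph{packets}; the cubes in a packet
are its \emph{members}. The higher Bruhat order $\B(n,k)$ consists of the
consistent families of cubes, ordered by single step inclusion: $U \le V$ if
$V$ arises from $U$ by adding one cube at a time, all intermediate families
being consistent.

\begin{Lemma}\label{lem:derivative}
Let $m$ be a consistent function on $r$-sets.
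\begin{enumerate}
\item The functions $P \mapsto m(P-\max P)$ and $P \mapsto m(P-\min P)$ on
  $(r+1)$-sets are consistent.
\item Let $G$ be an $(r+2)$-set, and assume that $m$ does not vanish
  identically on any $(r+1)$-subset of~$G$. Then the sequence of $\partial m$
  on $G$ is monotone.
\end{enumerate}
In particular, $\partial W$ is consistent for every consistent family~$W$.
\end{Lemma}

\begin{proof}
Let $f$ and $l$ be the sequences of the two functions in~(i) on an
$(r+2)$-set~$G$. Then $f$ is the sequence of $m$ on $G-\max G$ with the last
term repeated, and $l$ is the sequence of $m$ on $G-\min G$ with the first
term repeated. This proves~(i). The first term $c$ of $f$ equals the last
term of~$l$. If $c \neq 0$, or if $c=0$ and $f,l$ are both non-negative or
both non-positive, then $f$ and $l$ are monotone in opposite directions, so
$f-l$ is monotone. Otherwise one of them is non-negative and the other
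non-positive. By the assumption in~(ii) they have no common zero, so $f-l$
has constant sign.
\end{proof}

An \emph{orientation} is an element $\tau \in \B(n,k+1)$, viewed as a sign
function on packets. It defines a digraph $\Gamma_\tau$ on the cubes: for
$x<x'$ in a packet $P$ there is an arc from $P-x'$ to $P-x$ if $\tau(P)=+$,
and an arc in the opposite direction if $\tau(P)=-$. An \emph{ideal} of a
digraph is a set of vertices that is not entered by any arc. We say that
$\tau$ \emph{carries} $W$ if $W$ is an ideal of~$\Gamma_\tau$; equivalently,
$W$ is consistent and $\partial W(P) \in \{0,\tau(P)\}$ for all~$P$. We say
that $W$ \emph{cuts} $P$ if $\partial W(P) \neq 0$. We use the following
results of \textsc{Manin} \& \textsc{Schechtman}~\cite{ManinSchechtman1989}
and \textsc{Ziegler}~\cite[Theorems 4.1, 4.4, and 4.5]{Ziegler1993}.
\begin{itemize}
\item Every $\Gamma_\tau$ is acyclic. The maximal chains of $\B(n,k)$ are
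  the chains of initial segments of the linear extensions of the
  digraphs~$\Gamma_\tau$. Hence nested families form a chain in $\B(n,k)$ if
  and only if some orientation carries all of them.
\item $\B(n,k)$ is ordered by inclusion if $n-k \le 4$, and it is a lattice
  if $n-k \le 3$.
\end{itemize}

A pair of consistent families $U \subseteq V$ is the same as a consistent
function $m=(U+V)/2$, whose set of zeros is $V \sm U$. A packet is
\emph{full} if all its members lie in $V \sm U$. An orientation carries $U$
and $V$ if and only if it agrees with $\partial m$ wherever
$\partial m \neq 0$. The restriction of such an orientation to the full
packets is called a \emph{solution} for $(U,V)$. A set of cubes is
\emph{connected} if it is connected under the relation of lying in a common
packet. The order complex of the open interval $(U,V)$ is denoted by
$\Delta(U,V)$.

\begin{Lemma}\label{lem:common}
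Let $U<V$ with $V \sm U$ connected, and let $\Sigma \neq \emptyset$ be a set
of orientations carrying $U$ and~$V$. The poset of those $W \in (U,V)$ that
are carried by all $\tau \in \Sigma$ is empty if
$\bigcup_{\tau \in \Sigma}\Gamma_\tau$ induces a strongly connected digraph on
$V \sm U$. Otherwise it is contractible.
\end{Lemma}

\begin{proof}
The poset is isomorphic to the poset of non-empty proper ideals $J$ of the
induced digraph, ordered by inclusion. If the digraph is not strongly
connected, then the union $J_0$ of its strong components without entering
arcs is such an ideal, and $J \supseteq J \cap J_0 \subseteq J_0$ contracts
the poset.
\end{proof}

An interval $[U,V]$ with $U<V$ is \emph{facial} if every packet with two
members in $V \sm U$ is full. By the criterion of \textsc{Las
Vergnas}~\cite[Theorem~7.1.8]{BLSWZ1999} this says that $m$ describes a single
element extension of the cyclic arrangement, and $[U,V]$ consists of its
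uniform refinements; this is the definition in~\cite{Reiner1999}.

In a facial interval, call a maximal set $E$ with
$\emptyset \neq \binom{E}{k+1} \subseteq V \sm U$ a \emph{tile}. Suppose that
$J+x \in V \sm U$ with $J \subseteq E$ and $x \notin E$. Then the packets
$J+x+y$ with $y \in E \sm J$ are full, and by repeating this argument all
cubes of $E+x$ lie in $V \sm U$; contradiction. So the tiles
$E_1,\dots,E_s$ pairwise share fewer than $k$ elements, and $[U,V]$ is the
product of the higher Bruhat orders on the tiles. The proper part of a
product of two bounded posets, each with at least two elements, is the
suspension of the join of the proper parts~\cite{Walker1988}. By
\textsc{Rambau}'s theorem, $\Delta(U,V)$ is therefore homotopy equivalent to
a sphere of dimension $\sum_i(|E_i|-k)-2$. \textsc{Reiner}'s conjecture
states that $\Delta(U,V)$ is contractible whenever $U<V$ and $[U,V]$ is not
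facial.

\begin{Lemma}\label{lem:flip}
If the conjecture holds in $\B(n,k)$, then any two solutions for a pair $U<V$
are connected by a sequence of solutions in which one sign changes at a time.
\end{Lemma}

\begin{proof}
The solutions record the directions in which the maximal chains of $[U,V]$
run through the full packets. So it suffices to connect any two maximal
chains by steps that reverse at most one packet. We use induction on
$|V \sm U|$. Two chains with a common element in $(U,V)$ are connected by
induction. This settles the case where $\Delta(U,V)$ is connected, and the
case where it is empty is trivial. Otherwise $[U,V]$ is facial with
$\sum_i(|E_i|-k)=2$. Then $V \sm U$ consists of two cubes not in a common
packet, or of the members of one packet. In both cases there are just two
maximal chains, and they differ in the direction of at most one packet.
\end{proof}

\section{The Interpolation Lemma}

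The lemma of this section concerns the consistent families that lie between
several lower and several upper bounds.

\begin{Lemma}[Interpolation Lemma]
Let $n-\ell \le 4$, and let each of $O^+$ and $O^-$ be a union of elements
of~$\B(n,\ell)$. Then the poset
\begin{displaymath}
  \cS := \{\, T \in \B(n,\ell) \,:\, O^+ \subseteq T,\
  T \cap O^- = \emptyset \,\}
\end{displaymath}
is empty or contractible.
\end{Lemma}

\begin{proof}
Assume $\cS \neq \emptyset$. For $n-\ell \le 3$ the lattice property provides
a least element. So let $n-\ell=4$. We replace all subsets of $[n]$ by their
complements. Cubes become triples, called \emph{points}, and packets become
pairs, called \emph{lines}. The points $abx$ of the line $L=ab$ are ordered
by~$x$; let $\lo(L)$ and $\hi(L)$ be the first and the last one. Then
$\partial T(L)$ is the sign of $T(\hi L)-T(\lo L)$. The lines $ax$, ordered
by $x$, form the \emph{pencil} of~$a$. A set of lines is consistent if it
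meets every pencil in an initial or a final segment. These sets form the
lattice $\B(n,\ell+1)$.

Each of the three lines $12$, $1n$, and $(n-1)n$ is a consistent set of
points, because it meets other lines only in their ends. If both ends of one
of these three lines lie in $O^+$, we add the line to $O^+$, and likewise
for~$O^-$. This does not change~$\cS$. Define
\begin{align*}
  \Omega^+ &:= \{\, L : \hi(L) \in O^+ \text{ or } \lo(L) \in O^- \,\},\\
  \Omega^- &:= \{\, L : \hi(L) \in O^- \text{ or } \lo(L) \in O^+ \,\}.
\end{align*}
By Lemma~\ref{lem:derivative}(i) both sets are unions of consistent sets of
lines. So there is a smallest consistent set $Y^\pm \supseteq \Omega^\pm$.
For $T \in \cS$ the function $\partial T$ is consistent, non-negative
on~$\Omega^+$, and non-positive on~$\Omega^-$. Hence
\begin{equation}\label{eq:Y}
  \partial T \ge 0 \text{ on } Y^+ \quad\text{and}\quad
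  \partial T \le 0 \text{ on } Y^- \qquad (T \in \cS).
\end{equation}
Call a line \emph{rigid} if it lies in both $Y^+$ and $Y^-$, \emph{loose} if
it lies in neither, and \emph{free} if it is rigid or loose. All other lines
are \emph{directed}. Every $T \in \cS$ is constant on every rigid line.

We claim that no pencil contains both a rigid and a loose line. Suppose that
some pencil does. Then $Y^+$ and the complement of $Y^-$ meet it in
incomparable segments, so one of its two extreme lines is rigid and the other
is loose. By the symmetry $x \mapsto n+1-x$ we may assume that its first line
$L$ is rigid and its last line $L'$ is loose. Note that $L$ lies in the pencil
of~$1$, that $\lo(L)$ lies on the line $12$, and that $\hi(L)=\lo(L')$ lies on
the line~$1n$. Since $L'$ is loose, $\hi(L) \notin O^+ \cup O^-$.

Unless $\Omega^+$ contains both extreme lines $12$ and $1n$ of the pencil
of~$1$, it meets this pencil in an initial or a final segment. This segment,
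together with all lines outside the pencil, is then a consistent superset
of~$\Omega^+$. Hence $L \in Y^+$ implies that $L \in \Omega^+$ or
$12,1n \in \Omega^+$. Let $A=123$, $B=12n$, and $C=1(n-1)n$, so that the line
$12$ has the ends $A,B$ and the line $1n$ has the ends $B,C$. If
$12,1n \in \Omega^+$, then $B,C \in O^+$, or $A,B \in O^-$, or $A \in O^-$ and
$C \in O^+$. The first alternative would put $\hi(L)$ into~$O^+$, and the
second puts $\lo(L)$ into~$O^-$. Thus
\begin{displaymath}
  \lo(L) \in O^-, \quad\text{or}\quad A \in O^- \text{ and } C \in O^+ .
\end{displaymath}
Because $L \in Y^-$, the same holds with $O^+$ and $O^-$ interchanged. These
two sets are disjoint, so up to interchanging them we have $\lo(L) \in O^+$,
$A \in O^-$, and $C \in O^+$. Now $O^+$ meets the line~$12$, so it contains
one of its ends, which must be~$B$. Then the line $1n$ lies in $O^+$, and so
does $\hi(L)$; contradiction. This proves the claim.

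Regard the free lines as the edges of a graph on~$[n]$. By the claim, each
component consists of rigid lines only or of loose lines only. Moreover, in
every pencil $Y^+$ and the complement of $Y^-$ are nested segments, so the
free lines of a pencil are consecutive. These two consistent sets differ
exactly in the free lines. If we follow either one of them on each component,
independently, we again obtain a consistent set of lines, that is, an
orientation. All these orientations have the same arcs on the directed lines,
and by~\eqref{eq:Y} none of these arcs enters any $T \in \cS$.

For free lines $L,L'$ in different components write $L \prec L'$ if some path
along the arcs of directed lines leads from a point of $L$ to a point of~$L'$.
There is no cycle $L_1 \prec \dots \prec L_s \prec L_1$ of lines from distinct
components: we could orient each $L_i$ as needed and obtain a closed walk in
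an acyclic digraph. If $L=ab$ and $L'=cd$, then the line $ac$ is directed and
contains the points $abc \in L$ and $acd \in L'$. So exactly one of
$L \prec L'$ and $L' \prec L$ holds, and the arc between these two points
tells which. If $ab'$ is free as well, then $d$ is not between $b$ and~$b'$,
since the free lines of the pencil of $a$ are consecutive. Hence $ab \prec cd$
if and only if $ab' \prec cd$. The same argument applies to the second line.
Therefore $\prec$ induces a linear order on the components.

Now put arcs in both directions on all free lines, keep the arcs of the
directed lines, and let $T_0$ be the set of points from which $O^+$ can be
reached. We claim that $T_0 \cap O^- = \emptyset$. Otherwise take a shortest
path from $O^-$ to~$O^+$, and fix $T \in \cS$. The first arc of the path
leaves $O^-$ along some line~$L$. As $O^-$ is a union of consistent sets, it
contains the end of $L$ away from which this arc points. If that end is
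$\hi(L)$, then $L \in Y^-$; if it is $\lo(L)$, then $L \in Y^+$. In both cases
a directed line would have its arcs the other way. So $L$ is rigid, and
$L \cap T = \emptyset$. In the same way, the last arc lies on a rigid line
$L' \subseteq T$. Adjacent edges of our graph have a point in common, so all
lines in the component of $L$ are disjoint from~$T$. Hence $L'$ lies in
another component. The components met by the path increase weakly, and so
$L \prec L'$. But then an arc of a directed line enters~$T$; contradiction.

Finally, $T_0$ is constant on the free lines and is an ideal on the directed
lines. So $T_0 \in \cS$, and $T \cup T_0 \in \cS$ for all $T \in \cS$. The
relations $T \subseteq T \cup T_0 \supseteq T_0$ show that $\cS$ is
contractible.
\end{proof}

\section{An Application to Small Corank}

We now prove the conjecture in corank at most five. The proof discards chains
that span a contractible interval; compare the essential chains of
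\textsc{Bj\"orner}~\cite{Bjoerner1992} and the lemmas on non-contractible
intervals in~\cite{EdelmanRambauReiner2000} and~\cite{McConville2018}.

\begin{Theorem}\label{thm:true}
Let $n-k \le 5$. If $U<V$ in $\B(n,k)$ and $[U,V]$ is not facial, then
$\Delta(U,V)$ is contractible.
\end{Theorem}

\begin{proof}
We use induction on $n-k$; for $n-k=1$ there is nothing to prove. The
interval is the product of the intervals $[U,U \cup D]$, where $D$ runs
through the components of $V \sm U$, and one factor is not facial. By the
product formula we may assume that $D=V \sm U$ is connected. Note that
$|D| \ge 2$.

Let $\cT \subseteq \B(n,k+1)$ be the poset of orientations carrying $U$
and~$V$. It is ordered by inclusion. An orientation $T$ carries $W$ if and
only if it contains the consistent set $\{\partial W=+\}$ and avoids the
consistent set $\{\partial W=-\}$. So for every chain $\sigma$ in $(U,V)$ the
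poset of those $T \in \cT$ that carry all of $\sigma$ is contractible by the
Interpolation Lemma, and so is $\cT$ itself.

Let $X \subseteq \Delta(\cT)$ be the subcomplex of those chains whose elements
carry a common $W \in (U,V)$. Relate a chain $\sigma$ in $(U,V)$ to a chain
$\kappa \in X$ if every element of $\kappa$ carries every element of~$\sigma$.
The fibers of this relation are contractible, by the previous paragraph and by
Lemma~\ref{lem:common}. The Ideal Relation
Theorem~\cite[Theorem~10.10]{Bjoerner1995} yields $\Delta(U,V) \simeq X$.

All vertices of $\Delta(\cT)$ lie in~$X$. A chain with least element $T$ and
greatest element $T'$ lies in $X$ if and only if $\{T,T'\}$ does. We claim
that $[T,T']$ is not facial if $\{T,T'\} \notin X$. Granting this,
$\Delta(T,T')$ is contractible by induction. Add the missing chains to $X$,
one pair $(T,T')$ at a time, in the order of increasing $|T' \sm T|$. Each
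step attaches the join of an edge with $\Delta(T,T')$ along the suspension of
$\Delta(T,T')$. Both complexes are contractible. Hence
$X \simeq \Delta(\cT)$, which proves the theorem.

To prove the claim, suppose that $[T,T']$ is facial and $\{T,T'\} \notin X$.
By Lemma~\ref{lem:common}, $\Gamma_T \cup \Gamma_{T'}$ is strongly connected
on~$D$. Two tiles of $[T,T']$ share at most $k$ elements, so they have no cube
in common. Neither $U$ nor $V$ cuts a packet inside a tile, so the cubes of a
tile lie all in $D$ or all outside~$D$. Contract the cubes of each tile to a
single vertex. If $D$ becomes a single vertex, then $[U,V]$ is facial, which
is excluded. So there is a directed cycle through at least two vertices, all
distinct. Its arcs are present in $\Gamma_{T''}$ for every
$T'' \in [T,T']$, and $T''$ can be chosen independently on each tile. This
contradicts the acyclicity of $\Gamma_{T''}$, once we know that for any two
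cubes $I,J$ of a tile $E$ some orientation on $E$ has a path from $I$ to~$J$.

For this, pass from $I$ to $J$ by exchanging the elements of $I \sm J$ for
those of $J \sm I$, one at a time. Each packet used contains an element that
is not in the earlier ones. So there is a generic function
$f: E \to \mathbb{R}$ whose divided differences $f[P]$ have prescribed signs
on these packets. The signs of all the $f[P]$ form an orientation, because
$f[G-x]$ is an affine function of $x \in G$ for every $(k+3)$-set~$G$.
\end{proof}

\section{The Cell Lemma}

The next lemma builds intervals from local data. The signs that are not
specified by these data are filled in by a lexicographic rule.

Divide $[n]$ into intervals, called \emph{blocks}, and each block into
intervals of equal size, called \emph{cells}. A \emph{gate} is a union of one
cell from each block. A set is \emph{soft} if it is contained in a gate, and
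\emph{hard} otherwise. For a block $B$ let $e(B)$ be the number of elements of
a gate to the left of~$B$. A \emph{wall} is the gap between two consecutive
cells of a block. A set \emph{straddles} the wall if it has elements of this
block on both sides of it. For a hard set $I$ let $\theta$ be the leftmost
wall that it straddles, let $B$ be the block of~$\theta$, and put
\begin{displaymath}
  h(I) := (-1)^{e(B) + \#\{x \in I \,:\, x < \theta\}}.
\end{displaymath}
Let $J$ be a soft set disjoint from a block $B$, and let $x<x'$ lie in
different cells of~$B$. Then $J+x$ and $J+x'$ form a \emph{parallel pair}.
Let $g$ be $e(B)$ minus the number of elements of $J$ to the left of~$B$.
A function $\sigma$ \emph{respects} the pair if
\begin{displaymath}
  (-1)^g\,\sigma(J+x) \le (-1)^g\,\sigma(J+x').
\end{displaymath}

\begin{Lemma}[Cell Lemma]
Let $m$ be a function on the soft cubes with values in $\{-,0,+\}$ that is
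monotone on every soft packet and respects all parallel pairs of cubes. Extend
it by $h$ to the hard cubes. Then $m$ is consistent, and so it defines
consistent families $U \subseteq V$. A sign function $y$ on the full packets,
extended by $\partial m$ to the other packets, is a solution for $(U,V)$ if
and only if it has the following properties:
\begin{enumerate}
\item \label{itm:gate}
  It is monotone on every soft $(k+3)$-set that contains a full packet.
\item \label{itm:parallel}
  It respects all parallel pairs of full packets.
\end{enumerate}
In particular, $U \le V$ if there is such a function.
\end{Lemma}

\begin{proof}
Let $P$ be a hard set of any size, with $\theta$ and $B$ as above. Unless $x$
is the only element of $P \cap B$ on its side of~$\theta$, the set $P-x$ still
straddles~$\theta$. In this case $h(P-x)=-h(P)$ for $x<\theta$ and
$h(P-x)=h(P)$ for $x>\theta$. So if $\sigma$ agrees with $h$ on hard sets,
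then the sequence of $h(P)\sigma$ on $P$ has the form
\begin{equation}\label{eq:hard}
  (-,\dots,-,*,*,+,\dots,+)
\end{equation}
with at most two exceptional terms~$*$. There are two of them only if
$P=J+x+x'$ with $J \cap B=\emptyset$. If $J$ is hard, they are equal. If $J$
is soft, they belong to a parallel pair, and $h(P)=-(-1)^g$. Hence the
sequence is weakly increasing, unless it contains a parallel pair that
$\sigma$ does not respect.

It follows that $m$ is consistent, and that $\partial m(P) \in \{0,h(P)\}$ for
every hard packet~$P$. Such a packet has a hard member. So it is not full, and
if it has a member in $V \sm U$, then $\partial m(P)=h(P)$.

Let $G$ be a $(k+3)$-set containing a full packet. Every packet in $G$ shares
a member with it. So every packet in $G$ is full or has $\partial m \neq 0$,
and the hard ones have $\partial m=h$. If $y$ comes from an orientation, it is
monotone on~$G$. This gives~(\ref{itm:gate}). It also
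gives~(\ref{itm:parallel}), since a monotone sequence of the
form~\eqref{eq:hard} with more than two terms is weakly increasing.

Conversely, assume (\ref{itm:gate}) and~(\ref{itm:parallel}). Let $\tau=y$
wherever $y \neq 0$, and $\tau=+$ elsewhere. We have to show that $\tau$ is
monotone on every $(k+3)$-set~$G$. If $G$ contains no full packet, this
follows from Lemma~\ref{lem:derivative}(ii). Otherwise $\tau=y$ on~$G$, and by
(\ref{itm:gate}), (\ref{itm:parallel}), and~\eqref{eq:hard} the only case left
is a parallel pair $J+x$, $J+x'$ in which just one packet is full, say $J+x$.
As $m$ respects parallel pairs, $(-1)^g m(J+x'-w)$ is non-positive for
$w \in J$ to the left of $B$ and non-negative for $w \in J$ to the right
of~$B$. Moreover $m(J)=0$. Hence $\partial m(J+x')=(-1)^g$, and the pair is
respected. The case where $J+x'$ is full is symmetric.
\end{proof}

\section{An Application to Reiner's Conjecture}

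We use the Cell Lemma to construct pairs $U<V$ whose solutions are not
connected by single sign changes.

\begin{Theorem}\label{thm:false}
Let $k \ge 4$ and $n \ge k+6$, or let $k=3$ and $n \ge 30$. Then $\B(n,k)$ has
a non-facial interval $[U,V]$ such that $\Delta(U,V)$ is not contractible.
\end{Theorem}

\begin{proof}
The order $\B(n,k)$ is a lower interval of $\B(n+1,k)$, and this embedding
does not affect which intervals are facial. So it suffices to treat the
smallest $n$ in each case. We show that the conclusion of
Lemma~\ref{lem:flip} fails.

\emph{The case $k \ge 4$, $n=k+6$.} Take three blocks: the single cell
$L=\{1,2,3\}$, a block with the two cells $\{4,5\}$ and $\{6,7\}$, and the
single cell $R=\{8,\dots,n\}$. Note that $|R| \ge 3$. There are two gates
$E_+ \supseteq \{4,5\}$ and $E_- \supseteq \{6,7\}$, each of size $k+4$. Let
$m=\epsilon$ on the cubes obtained from $E_\epsilon$ by omitting three
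elements of $L$ or three elements of~$R$. Let $m=0$ on all other soft cubes.
Then $m$ vanishes on all parallel pairs, and the Cell Lemma applies.

The packet obtained from $E_\epsilon$ by omitting $a$ and $b$ has
$\partial m=-\epsilon$ if $a,b \in L$, and $\partial m=\epsilon$ if
$a,b \in R$. In all other cases it is full. Write $y_\epsilon(a,b)$ for its
sign in a solution. Let $i \in L$, $j \in R$, $c \in \{4,5\}$, and
$d \in \{6,7\}$. The sequence of $y$ on $E_\epsilon-i$ begins with
$-\epsilon$, and that on $E_\epsilon-j$ ends with~$\epsilon$. So
(\ref{itm:gate}) gives
\begin{displaymath}
  y_+(i,c) \le y_+(i,j) \le y_+(c,j), \qquad
  y_-(d,j) \le y_-(i,j) \le y_-(i,d),
\end{displaymath}
while (\ref{itm:parallel}) gives
\begin{displaymath}
  y_+(c,j) \le y_-(d,j), \qquad y_-(i,d) \le y_+(i,c).
\end{displaymath}
These inequalities form a cycle, so all the signs in them are equal. The
remaining full packet $L \cup R$ has the same sign, by (\ref{itm:gate}) for
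$E_+-c$. Conversely, both constant functions satisfy (\ref{itm:gate})
and~(\ref{itm:parallel}). Thus there are exactly two solutions, and they
differ in more than one sign.

\emph{The case $k=3$, $n=30$.} Take three blocks with $4$, $8$, and $3$ cells
of size two. The gates have six elements and correspond to the triples
$(p,q,r) \in [4] \times [8] \times [3]$. We call $q$ the \emph{floor}, $p$ the
\emph{column}, and $r$ the \emph{row}, and we write $pr$ for a position on a
floor. Table~\ref{tab:three} lists a column $p_q$, a row $r_q$, and a sign
$s_q$ for each floor. Let $m=-s_q$ on the union of the cells $q$ and $r_q$ of
the last two blocks, let $m=s_q$ on the union of the cells $p_q$ and $q$ of the
first two blocks, and let $m=0$ on all other soft cubes. Again the Cell Lemma
applies.

At each gate let $y_i$ be the sign of the packet that omits the smaller
element of the $i$-th cell. On floor $q$ we have $y_1=s_q$ in row $r_q$ and
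$y_3=s_q$ in column~$p_q$; all other soft packets are full. In a solution,
$y_i$ increases weakly with the $i$-th coordinate, and $(y_1,y_2,y_3)$ is
monotone at every gate. Conversely, any such system of signs yields a
solution, if we give the same sign to the two packets belonging to a cell.
Call a position \emph{marked} on a floor if $y_2=+$ there. Then marks persist
on later floors, a position with $y_1=y_3=+$ is marked, and a marked position
has $y_1=+$ or $y_3=+$.

\begin{table}[ht]
\begin{displaymath}
\begin{array}{c|c|ccl|ccl}
 & & \multicolumn{3}{c|}{\text{first solution}}
   & \multicolumn{3}{c}{\text{second solution}}\\
q & (p_q,r_q,s_q) & y_1 & y_3 & \text{new marks}
                  & y_1 & y_3 & \text{new marks}\\ \hline
1 & (3,2,+) & \no\,1\,\no & \no\,\no\,1\,\no & 32
            & \no\,1\,\no & \no\,\no\,1\,\no & 32\\
2 & (1,1,+) & 1\,3\,\no & 1\,\no\,\no\,\no & 11
            & 1\,3\,\no & 1\,\no\,\no\,\no & 11\\
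3 & (2,3,+) & 1\,3\,1 & \no\,1\,\no\,\no & 21,\,23
            & \no\,3\,1 & 1\,1\,\no\,\no & 13,\,23\\
4 & (1,2,-) & 1\,\no\,\no & \no\,3\,2\,\no &
            & 1\,\no\,1 & \no\,\no\,2\,\no & 33\\
5 & (4,2,+) & 1\,1\,\no & \no\,3\,\no\,1 & 41,\,42
            & \no\,1\,\no & 1\,3\,3\,1 & 12,\,42\\
6 & (3,1,-) & \no\,3\,\no & 1\,1\,\no\,1 &
            & \no\,3\,2 & 1\,\no\,\no\,\no & \\
7 & (4,3,-) & 1\,3\,\no & \no\,3\,\no\,\no &
            & \no\,3\,\no & 1\,3\,3\,\no & \\
8 & (2,2,-) & 1\,\no\,2 & \no\,\no\,2\,2 & 33,\,43
            & \no\,\no\,2 & 1\,\no\,2\,2 & 43
\end{array}
\end{displaymath}
\caption{Under $y_1$ we list, for each of the three rows, the first column in
which $y_1=+$. Under $y_3$ we list, for each of the four columns, the first
row in which $y_3=+$. A dot means that there is none.}
\label{tab:three}
\end{table}

Let $\alpha$ and $\beta$ be the values of $y_1$ and $y_3$ at position $11$ on
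floor~$3$. Table~\ref{tab:three} shows a solution with $(\alpha,\beta)=(+,-)$
and one with $(\alpha,\beta)=(-,+)$. It remains to prove that
$\alpha \neq \beta$ in every solution.

Floors $1$ and $2$ mark the positions $32$ and~$11$. So $\alpha=+$ or
$\beta=+$. By floors $7$ and~$8$, the positions $43$ and $22$ are unmarked up
to floor~$7$. If $\beta=+$, then $13$ is marked on floor~$3$. On floor~$4$ this
forces $y_1=+$ at $13$, and the mark at $32$ forces $y_3=+$ there; so $33$ is
marked. If $\alpha=+$, then $21$ is marked on floor~$3$. On floor~$5$ we have
$y_3=-$ at the unmarked position~$22$, hence also at~$21$; so $y_1=+$ at $21$,
and $41$ is marked. If both happen, then on floor~$6$ we have $y_1=+$ at $33$
and $y_3=+$ at~$41$. Hence $43$ is marked; contradiction.
\end{proof}

\section{An Application to Suspensions}

One more element in each gate gives enough freedom to control the homotopy
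type of an interval exactly.

\begin{Theorem}\label{thm:susp}
Let $k \ge 4$, and let $K$ be a finite simplicial complex. Then, for some~$n$,
there is an open interval in $\B(n,k)$ that is homotopy equivalent to the
suspension of~$K$.
\end{Theorem}

\begin{proof}
After a barycentric subdivision we may assume that the minimal non-faces of
$K$ have two elements. Introduce sign variables $z$ and $x_u$, for the
vertices $u$ of~$K$, subject to the conditions
\begin{equation}\label{eq:csp}
  \begin{gathered}
  z \le x_u \text{ for all $u$},\\
  (x_u,z,x_v) \text{ is monotone for all non-faces $\{u,v\}$}.
  \end{gathered}
\end{equation}
An assignment satisfies~\eqref{eq:csp} if and only if all variables are~$+$,
or $z=-$ and $\{u : x_u=+\}$ is a face of~$K$. Every variable takes both
values. Let $\Lambda$ be the simplicial complex of the partial assignments
that extend to satisfying ones. It is the union of the stars of the vertices
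$z=+$ and $z=-$, and these two cones meet in a copy of~$K$. So $\Lambda$ is
homotopy equivalent to the suspension of~$K$. We construct an interval that is
homotopy equivalent to~$\Lambda$.

\emph{Step 1: The blocks.} Take the blocks $B_1,B_2,Z,B_3,\{n\}$, in this
order. Each $B_i$ has sufficiently many cells of size two, and $Z$ is a single
cell of size $k-4$, which is absent for $k=4$. The gates have $k+3$ elements
and correspond to the points $(p,q,r)$ of a grid. As before we speak of
columns~$p$, floors~$q$, and rows~$r$.

In Step~2 we define functions $t_1,t_2,t_3$ on the grid and a function
$\mu(q,r)$, all with values in $\{-,0,+\}$, such that
\begin{equation}\label{eq:t}
  \begin{gathered}
  t_i \text{ increases weakly with the $i$-th coordinate},\\
  (t_1,t_2,t_3) \text{ is monotone at every point, and } \mu t_1 \le 0.
  \end{gathered}
\end{equation}
Put $t_Z=t_3$ where $t_3 \neq 0$, and $t_Z=t_2$ elsewhere. Let $m=t_i$ on the
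cubes obtained from a gate by omitting $n$ and an element of the block
$i \in \{1,2,Z,3\}$. Let $m=\mu$ on the cube obtained by omitting the whole
first cell, and $m=0$ on all other soft cubes.

A soft packet omits one element from a gate, and accordingly it has
\emph{type} $1$, $2$, $Z$, $3$, or~$n$. The sequence of $m$ on it is
\begin{align*}
  &(\mu,0,\dots,0,t_1) && \text{for type $1$},\\
  &(0,\dots,0,t_i) && \text{for type $i \in \{2,Z,3\}$},\\
  &(t_1,t_1,t_2,t_2,t_Z,\dots,t_Z,t_3,t_3) && \text{for type $n$}.
\end{align*}
By~\eqref{eq:t} the Cell Lemma applies. Let $U \subseteq V$ be the resulting
pair. Condition~(\ref{itm:parallel}) says that the signs of the full packets
of type $i \in \{1,2,3\}$ increase weakly with the $i$-th coordinate.
Condition~(\ref{itm:gate}) concerns the gates with a full packet. Unless
$t_1=t_2=t_3=0$, the sequence of $y$ on such a gate ends with
$\delta:=\sgn(t_3-t_1) \neq 0$, and the condition says that $\delta y$ is
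weakly increasing on the gate.

\emph{Step 2: The functions $t_i$ and $\mu$.} We think of the floor as time.
Every variable has two \emph{rooks}, a main rook and a partner, which move
along rows and columns towards larger coordinates. The motion takes place in
rounds. In round $j$ let $N=4j$, and call the nine positions $(N+a,N+b)$ with
$|a|,|b| \le 1$ the \emph{patch}. To \emph{bring} a rook to a position means
to move it first along its row and then along its column; in each round the
rooks are brought one after the other, in the order listed. A variable stands
for its main rook. There are four kinds of rounds, performed in this order.
\begin{itemize}
\item \emph{Birth} of each variable. A \emph{source floor} of sign $+$ is
  followed by a \emph{patch floor}, on which the two rooks travel from $(N,N)$
  to $(N+1,N)$ and $(N,N+1)$.
\item \emph{Comparison}, for each vertex~$u$. Bring $z$ to $(N,N)$ and $x_u$
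  to $(N-1,N)$. Then move $x_u$ over $z$ to $(N+1,N)$.
\item \emph{Crossing}, for each non-face $\{u,v\}$. Bring $z$ to $(N,N)$,
  $x_u$ to $(N-1,N)$, and $x_v$ to $(N,N-1)$. On one patch floor, $x_u$ and
  $x_v$ travel over $z$ to $(N+1,N)$ and $(N,N+1)$, respectively.
\item \emph{Death} of each variable. Bring the main rook to $(N-1,N)$ and the
  partner to $(N,N-1)$. On one patch floor both travel to $(N,N)$ and
  disappear. A source floor of sign $-$ follows.
\end{itemize}
At the end of a round the rook at $(N+1,N)$, if there is one, moves to
$(N+1,N+2)$. Every motion that is not on a patch floor has a \emph{move floor}
of its own. A rook \emph{occupies} a position from the floor of its arrival to
the floor of its departure. In a birth or a death, the position $(N,N)$ is
instead occupied by a \emph{post} on the source floor and on the patch floor.
Between rounds the rooks are in distinct rows, and all their coordinates are
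at most $N+2$. Consequently no position is occupied twice, and no rook passes
over another one except as stated above.

On a patch floor use the coordinates $(a,b)=(p-N,r-N)$. Outside the patch let
$(t_1,t_3)=(+,-)$ if $a \ge b$, and $(t_1,t_3)=(-,+)$ if $a<b$. Inside the
patch let $t_1=\sgn(2a+b)$ and $t_3=\sgn(a+2b)$, except that $t_1=0$ on the
segment traveled along the row and $t_3=0$ on the segment traveled along the
column. Segments include their endpoints.

Let $t_2=0$ at the occupied positions. At an unoccupied position let $t_2=+$
if it was occupied earlier, or if $t_1=t_3=+$ there on this or an earlier
patch floor. Otherwise let $t_2=-$.

On the floor of a move along the row $r_0$, let $t_3=\sgn(r-r_0)$ and
$t_1=-t_3$ outside this row. In the row let $t_1$ be $-$, $0$, or $+$ before,
on, or after the segment traveled, respectively. There let $t_3=-t_1$ if
$t_1 \neq 0$, and $t_3=t_2$ if $t_1=0 \neq t_2$. Where $t_1=t_2=0$, let
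$t_3=+$ at the destination and $t_3=-$ otherwise. For a move along a column,
interchange the roles of $(p,t_1)$ and $(r,t_3)$. A source floor of sign $s$
is treated like a move along the row $N$, except that $t_1=0$ in the whole
row, $t_3=s$ at the post, and $\mu=-s$ in this row. In all other rows $\mu=0$.

By construction $t_1$ and $t_3$ are weakly increasing in their directions. So
is $t_2$, because no rook or post arrives at a position where $t_2$ is
already~$+$. The case $t_1=t_3=-$ occurs only at positions of a patch that have
never been occupied, so $t_2=-$ there. In all other cases $(t_1,t_2,t_3)$ is
monotone by definition. This proves~\eqref{eq:t}.

\emph{Step 3: The solutions.} Each rook traces a monotone path in the grid,
which consists of its segments on the floors and of its stays, in
direction~$2$. Its \emph{strand} is the set of packets of type $i$ at the
points of the straight pieces of this path in direction~$i$, for $i=1,2,3$.
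These packets are full. The other full packets are those of type~$2$ at the
posts, those of type $Z$ at the points with $t_2=t_3=0$, and those of type $n$
at the centers of the patch floors.

Let $y$ be a solution. At a turn of a path, $(t_1,t_2,t_3)$ is $(0,0,s)$ or
$(s,0,0)$, where $s=-$ if a stay ends there and $s=+$ if a stay begins there.
In all four cases (\ref{itm:gate}) says that the signs of the incoming piece
are at most those of the outgoing piece. Together with (\ref{itm:parallel})
this shows that $y$ increases weakly along each strand.

At the post of a source floor of sign $s$ the packets of types $1$ and $3$
have the sign~$s$. Hence so do those of type~$2$, and
by~(\ref{itm:parallel}) the same holds at the post of the adjacent patch
floor. By~(\ref{itm:gate}) at the birth, one of the two strands of a variable
begins with $+$ in both of its first packets. At the death, one of them ends
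with $-$ in both of its last packets. So one strand is constantly $+$ and the
other constantly~$-$. We give the variable the sign of its main strand. At a
comparison $(t_1,t_2,t_3)=(0,0,-)$, so (\ref{itm:gate}) gives $z \le x_u$. At
a crossing it says that $(x_u,z,x_v)$ is monotone. Thus \eqref{eq:csp} holds.

Conversely, every assignment satisfying~\eqref{eq:csp} comes from a solution.
Give the strands and the posts the signs just described. Give a full packet of
type $Z$ the sign of the packets of type $2$ in its gate, and a full packet of
type $n$ the sign of those of type~$3$. Then (\ref{itm:parallel}) holds, and
(\ref{itm:gate}) holds at the points considered above. At every other point
with a full packet exactly one of $t_1,t_2,t_3$ vanishes, and
(\ref{itm:gate}) holds because the two full packets have the same sign.

\emph{Step 4: The interval.} Let $\cT$ be the set of orientations carrying $U$
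and~$V$, and let $\Gamma$ be the digraph induced by
$\bigcup_{\tau \in \cT}\Gamma_\tau$ on $V \sm U$. Every packet of a strand has
arcs in both directions. Two packets in one gate share a cube, and so do two
packets of type $i$ on a grid line in direction~$i$. The two strands of a
variable meet in a gate, and the main strand of each $x_u$ meets that of~$z$.
So the members of all packets of all strands lie in one strong component $C$
of~$\Gamma$. Let $U'$ consist of $U$ and of those vertices of $\Gamma$ outside
$C$ from which $C$ can be reached, and let $V'=U' \cup C$. Every
$\tau \in \cT$ carries $U'$ and~$V'$, so $U \le U' < V' \le V$.

We claim that the elements of a non-empty set $\Sigma \subseteq \cT$ carry a
common $W \in (U',V')$ if and only if they agree on the value of some variable.

Suppose that they carry~$W$. If $W$ cuts a packet of a strand, then they agree
on the corresponding variable. Assume that $W$ cuts no such packet. Recall that
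$\partial W$ is monotone on every gate. At a turn with $t_2=t_3=0$ it vanishes
on the types $2$ and $3$, hence on type~$Z$. At the center of a patch floor it
vanishes on the types $1$ and~$3$, hence on the types $2$ and~$Z$; then $W$ is
constant on the cubes of the gate, and it does not cut the packet of type $n$
either. So every packet cut by $W$ has $\partial m \neq 0$ or is a packet of
type $2$ at a post. Such a packet has the same sign in all of~$\cT$. Therefore
every $\tau \in \cT$ carries~$W$, and $W \sm U'$ is a non-empty proper ideal of
the strong component~$C$; contradiction.

Now suppose that some variable is $+$ in all of~$\Sigma$. Let $G$ be the gate
in which its two rooks disappear, and let $I=G-n-\min G \in C$. In every
$\tau \in \Sigma$ the packets of type $1$ in $G$ have the sign~$+$ and those of
type $2$ have the sign~$-$, so the packet of type $n$ has the sign~$-$. Hence
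$I$ comes first in both soft packets that contain it. A hard packet $P$
containing $I$ has at most one more member $I'$ in $V \sm U$, and then $I$ and
$I'$ form a parallel pair with $g=0$. Since $G$ is the last point of its row
with $t_1=0$, the cube $I'$ belongs to an earlier column. As $\tau(P)=h(P)=-$,
the arc goes from $I$ to~$I'$. So all of $\Sigma$ carries $U' \cup \{I\}$. If
the variable is $-$ in all of $\Sigma$, then the packets of the types $3$ and
$n$ in $G$ have the sign~$+$, and the same argument applies to the cube
obtained from $G$ by omitting its two largest elements. This proves the claim.

The complex $\Delta(U',V')$ is covered by the subcomplexes of the chains
carried by $\tau$, for $\tau \in \cT$. By Lemma~\ref{lem:common} all non-empty
intersections are contractible. So by the Nerve
Theorem~\cite[Theorem~10.6]{Bjoerner1995} and the claim, $\Delta(U',V')$ is
homotopy equivalent to the complex of those $\Sigma \subseteq \cT$ that agree
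on some variable. This complex is covered by simplices, one for each variable
and each sign, and by Step~3 the nerve of this cover is~$\Lambda$. Therefore
$\Delta(U',V') \simeq \Lambda$, which completes the proof.
\end{proof}

\end{document}
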